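# A Short Proof of the Revisited Grid-Minor Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that for every planar graph $X$ there is an integer $c$ such that each $X$-minor-free graph embeds as a subgraph in $H\boxtimes K_c$, for some graph $H$ of treewidth at most $2\operatorname{td}(X)-2$. Dujmović et al. (SODA, 2024) proved this with the bound $2^{\operatorname{td}(X)+1}-4$, and asked whether a polynomial suffices. The proof applies to any excluded minor when the host graph has bounded treewidth, and in that setting the new bound is sharp.

## 1. Introduction

The Grid-Minor Theorem of Robertson and Seymour [9] says that for every planar graph $X$ there is an integer $t$ such that all $X$-minor-free graphs have treewidth less than $t$. This integer has to grow with $|V(X)|$. Dujmović, Hickingbotham, Hodor, Joret, La, Micek, Morin, Rambaud, and Wood [3] discovered that the dependence on $|V(X)|$ can be confined to the complete factor of a strong product. The treewidth of the other factor is then controlled by the treedepth $\operatorname{td}(X)$.

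We give a simpler proof of their theorem, which also makes the bound linear. Here $H\boxtimes K_c$ arises from $H$ by replacing each vertex with a $c$-clique and each edge with a complete bipartite graph. We write $G\lesssim J$ when $J$ has a subgraph isomorphic to $G$. Excluded minors are assumed non-empty, since the empty case is vacuous.

**Theorem 1.** *For each planar graph $X$ there is an integer $c\geq1$ such that every $X$-minor-free graph $G$ satisfies $G\lesssim H\boxtimes K_c$ for some graph $H$ with $\operatorname{tw}(H)\leq 2\operatorname{td}(X)-2$.*

As in [3], this follows at once from the Grid-Minor Theorem and a statement about arbitrary excluded minors.

**Theorem 2.** *Let $X$ be a graph, let $h=\operatorname{td}(X)$, and let $c=16^{h}\,|V(X)|$. For every integer $t\geq1$, every $X$-minor-free graph $G$ with $\operatorname{tw}(G)<t$ satisfies $G\lesssim H\boxtimes K_{ct}$ for some graph $H$ with $\operatorname{tw}(H)\leq 2h-2$. If $X$ is connected and $h\geq2$, then $2h-2$ can be replaced by $2h-3$.*

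Since $2h-2\leq 2^{h+1}-4$ for all $h\geq1$, these results contain Theorems 1 and 2 of [3], including the linear dependence on $t$. Our proof of Theorem 2 uses only basic properties of tree-decompositions.

Campbell et al. [1] define the *underlying treewidth* $\operatorname{utw}(\mathcal G)$ of a class $\mathcal G$. It is the least $k$ for which there is a function $f$ such that each $G\in\mathcal G$ satisfies $G\lesssim H\boxtimes K_{f(\operatorname{tw}(G))}$ for some $H$ of treewidth at most $k$. For the class $\mathcal G_X$ of $X$-minor-free graphs, Theorem 2 and the lower bound in [3] give
$$\operatorname{td}(X)-2\leq \operatorname{utw}(\mathcal G_X)\leq 2\operatorname{td}(X)-2.$$
This answers Question 1 of [3], which asks for a polynomial upper bound. Section 3 shows that the upper bound is attained for every treedepth $h\geq2$.

**Earlier proofs.** The proof in [3] excludes a larger family of graphs and uses a double induction, on treedepth and on $|V(G)|$. Its base case is a theorem of Illingworth, Scott, and Wood [6]. Its inductive step rests on a decomposition of graphs with no "attached model", obtained from Menger's Theorem, and the pieces are reassembled by clique-sums.

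Hodor, La, Micek, and Rambaud [5] later introduced *rich models* to study weak coloring numbers. Their induction on the excluded minor carries a stronger statement about hitting sets for arbitrary families of connected subgraphs. We recall, but have not been able to check, that Rambaud's doctoral thesis reproves the theorem of [3] by this method, still with an exponential bound. Claus, Joret, and Rambaud [2] obtained a linear bound when $X$ is a tree of radius $r$ plus a universal vertex. Their bound is $4r-1$. Theorem 2 gives $2r+1$, though with a larger $c$.

**The new argument.** We partition $G$ by one greedy rule, with no strengthened induction hypothesis, auxiliary graphs, or linkages. In each remaining component we look at a bounded number of families of models. The next part hits *all* those families that have few disjoint members. A component adjacent to $2h-1$ earlier parts then yields a model of $X$: the even-numbered parts supply the levels of the model, and the odd-numbered parts force each level to occur many times.

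The simultaneous hitting and this alternation are the new ingredients. The others are known. Building a partition from the top down out of hitting sets comes from [6], and our rich models are a special case of those in [5]. Lemma 7 is a form of the merging step in [3]. Lemma 5 combines three facts also used in [3], and we prove it in full.

**Application #1. Clustered Colorings.** A proper coloring of $H$ gives a coloring of $H\boxtimes K_c$ whose monochromatic components have at most $c$ vertices. So for connected planar $X$ with $\operatorname{td}(X)\geq2$, the $X$-minor-free graphs can be colored with $2\operatorname{td}(X)-2$ colors and monochromatic components of bounded size. Liu [7] obtained this as a consequence of his theorem on defective coloring.

**Application #2. Apex-Minor-Free Graphs.** For an apex graph $X$, it is shown in [3] that $X$-minor-free graphs embed in $H\boxtimes P\boxtimes K_c$, with $P$ a path and $c=c(X)$. That argument uses Theorem 2 of [3] as a black box and adds $3$ to the treewidth. Substituting our Theorem 2 gives $\operatorname{tw}(H)\leq2\operatorname{td}(X)+1$.

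**Outline.** Section 2 contains the definitions and a hitting lemma. Section 3 shows that Theorem 2 is sharp, and is not needed for its proof. Section 4 introduces rich models, Section 5 proves Theorem 2, and Section 6 poses two questions. The separate theorem of [3] on weak coloring numbers, since improved in [5], is not treated here.

## 2. Preliminaries

Graphs are finite and simple. A set of vertices is *connected* if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. Two sets are *adjacent* if they are disjoint and some edge joins them.

A *model* of $X$ in $G$ assigns disjoint connected *branch sets* to the vertices of $X$, so that adjacent vertices receive adjacent sets. Such a model exists exactly when $X$ is a minor of $G$. The *vertex set* of a model is the union of its branch sets, and it is connected if $X$ is. When we say that models are disjoint, or are contained in a set, we refer to their vertex sets.

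The *treedepth* $\operatorname{td}(X)$ is the least $h$ for which there is a rooted forest on $V(X)$, with at most $h$ vertices on each root-to-leaf path, such that every edge of $X$ joins a vertex to one of its ancestors.

Let $Q_{1,d}=K_1$, and obtain $Q_{j+1,d}$ from $d$ disjoint copies of $Q_{j,d}$ by adding a vertex adjacent to all others. Equivalently, $Q_{j,d}$ is the complete $d$-ary tree with $j$ levels, with every vertex joined to all its ancestors. It is connected and has treedepth $j$.

**Observation 3.** *Let $h=\operatorname{td}(X)$ and $d=|V(X)|$. Then $X$ embeds in the disjoint union of $d$ copies of $Q_{h,d}$. If $X$ is connected, then $X\lesssim Q_{h,d}$.*

Indeed, the forest defining $\operatorname{td}(X)$ has at most $d$ roots and at most $d$ children at each vertex, and it is a tree if $X$ is connected.

An *$H$-partition* of $G$ is a partition of $V(G)$ into possibly empty parts indexed by $V(H)$, in which adjacent parts have adjacent indices. Its *width* is the size of a largest part. Numbering the vertices within each part gives the following standard fact.

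**Observation 4.** *$G\lesssim H\boxtimes K_c$ exactly when $G$ has an $H$-partition of width at most $c$.*

A *tree-decomposition* of $G$ consists of a tree $T$ and *bags* $W_x\subseteq V(G)$ for $x\in V(T)$. Each edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The *treewidth* $\operatorname{tw}(G)$ is less than $t$ exactly when all bags can be chosen to have size at most $t$. For a connected set $F$, the nodes whose bags meet $F$ form a subtree, denoted by $T_F$.

The next lemma is the only place where the treewidth of $G$ is used. Its three steps are, in order, a result of Fraigniaud and Nisse [4], the Helly-type property in [9, (8.7)], and a closure argument from [3, Section 2].

**Lemma 5.** *Let $m,t\geq1$ be integers and let $G$ be a connected graph with $\operatorname{tw}(G)<t$. Let $\mathcal F$ be a family of connected sets in $G$ with no $m+1$ pairwise disjoint members. Then there is a non-empty set $Z$ of at most $2mt$ vertices such that:*

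1. *$Z$ meets every member of $\mathcal F$, and*
2. *for every component $D$ of $G-Z$, the graph $G-D$ has at most two components.*

*Proof.* Among the tree-decompositions of $G$ with bags of size at most $t$, choose one minimizing $\sum_x|W_x|^2$. For an edge $xy$ of its tree $T$, let $T_{xy}$ be the component of $T-xy$ containing $x$, and let $V_{xy}$ be the union of its bags.

We first show that $V_{xy}$ is connected or empty. Otherwise it splits into two non-empty sets $V_1,V_2$ with no edge between them. Only vertices of $W_x$ can have neighbors outside $V_{xy}$, and $G$ is connected, so $W_x$ meets both $V_1$ and $V_2$. Replace $T_{xy}$ by two copies of itself, each joined to $y$ at its copy of $x$, and intersect the bags of the $i$-th copy with $V_i$. The result is a tree-decomposition of $G$. Each bag of $T_{xy}$ has been split in two, and $W_x$ has been split into two non-empty sets. So $\sum_x|W_x|^2$ has decreased, a contradiction.

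If $\mathcal F$ is empty, replace it by $\{V(G)\}$. Root $T$ and consider the subtrees $T_F$ for $F\in\mathcal F$. Choose one whose top node is deepest, mark that node, discard all the subtrees containing it, and repeat until none remain. At each step, any remaining subtree that meets the chosen one contains its top node. Hence the chosen subtrees are pairwise disjoint, and so are the corresponding members of $\mathcal F$. Thus at most $m$ nodes are marked, and every $T_F$ contains one.

Let $T'$ be the smallest subtree containing the marked nodes. Let $M$ consist of the marked nodes and the nodes of degree at least $3$ in $T'$. The leaves of $T'$ are marked, so $|M|\leq2m$. The set $Z=\bigcup_{x\in M}W_x$ has size at most $2mt$ and satisfies (1). In particular, it is non-empty.

Let $D$ be a component of $G-Z$. Then $T_D$ lies in a component $K$ of $T-M$. If $K$ had three neighbors in $M$, the paths between them would meet at a node of $K$ with degree at least $3$ in $T'$, which is impossible. So at most two edges $xy$ of $T$ have $y\in K$ and $x\notin K$. The corresponding sets $V_{xy}$ avoid $D$, together cover $Z$, and are each connected or empty. Since $G$ is connected, every component of $G-D$ contains a neighbor of $D$, and this neighbor is in $Z$. Thus every component of $G-D$ meets one of at most two connected subsets of $V(G)\setminus D$. This proves (2). ∎

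## 3. Lower Bounds

The following construction is due to Norin, Scott, Seymour, and Wood [8], who used it for clustered coloring. We check that it also shows that both bounds in Theorem 2 are sharp.

**Lemma 6.** *Let $h\geq2$, let $X=Q_{h,3}$, and let $X'$ be the disjoint union of two copies of $X$. Then $\operatorname{utw}(\mathcal G_X)\geq2h-3$ and $\operatorname{utw}(\mathcal G_{X'})\geq2h-2$.*

*Proof.* Fix $c\geq1$ and let $G_1$ be the empty graph. To form $G_j$, take a path on $c+1$ vertices. For each of its edges, add $2c$ copies of $G_{j-1}$ and join all their vertices to both ends of that edge. By induction, $\operatorname{tw}(G_j)\leq2j-3$ for $j\geq2$, independently of $c$.

We claim that $G_j$ has no $Q_{j,3}$ minor. This is clear for $j=1$. For $j\geq2$, a model would give disjoint connected sets $R,F_1,F_2,F_3$, where each $F_i$ is adjacent to $R$ and contains a model of $Q_{j-1,3}$. By induction, each $F_i$ contains a vertex $v_i$ of the path. Say $v_2$ lies between $v_1$ and $v_3$. Then $v_2$ separates $v_1$ from $v_3$ in $G_j$, although $F_1\cup R\cup F_3$ is connected and avoids $v_2$. This contradiction proves the claim.

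Now partition $G_j$, for $j\geq2$, into parts of size at most $c$. Some edge of the path has its ends in different parts, and these two parts miss one of the $2c$ copies attached to that edge. By induction, $G_j$ has a clique of $2j-2$ vertices in distinct parts. So $G_h\lesssim H\boxtimes K_c$ implies $\operatorname{tw}(H)\geq2h-3$.

For $X'$, add a universal vertex $u$ to $c$ disjoint copies of $G_h$. This graph has treewidth at most $2h-2$. It is $X'$-minor-free, because every model of $X$ uses $u$. A part of size at most $c$ containing $u$ misses one of the copies, so some clique has $2h-1$ vertices in distinct parts. Since $c$ was arbitrary, both bounds follow. ∎

## 4. Rich Models

Let $\mathcal A$ be a family of sets of vertices of $G$. A model in $G$ is *$\mathcal A$-rich* if each of its branch sets is adjacent to each member of $\mathcal A$. In particular, every model is $\emptyset$-rich. We need one fact about such models: a connected member of $\mathcal A$ can be traded for an extra level.

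**Lemma 7.** *Let $C\subseteq V(G)$, let $A$ be a connected set disjoint from $C$, and let $\mathcal A$ be a family of sets disjoint from $C\cup A$. If $C$ contains $d+1$ pairwise disjoint $(\mathcal A\cup\{A\})$-rich models of $Q_{j,d}$, then $C\cup A$ contains an $\mathcal A$-rich model of $Q_{j+1,d}$.*

*Proof.* Let $F$ be a branch set of one of the models. Then $A\cup F$ is connected. Through $F$, it is adjacent to every member of $\mathcal A$. Through $A$, it is adjacent to every branch set of the other $d$ models. Add it to those $d$ models as the branch set of the universal vertex. ∎

## 5. Proof of Theorem 2

Let $d=|V(X)|$ and write $Q_j=Q_{j,d}$. We may assume that $G$ is non-empty.

**The partition.** We construct a rooted forest whose nodes are connected sets in $G$, called *regions*. Each region $C$ receives a non-empty *part* $Z_C\subseteq C$. The roots are the components of $G$, and the children of $C$ are the components of $G[C\setminus Z_C]$.

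The parts are chosen from the top down. Let $C$ be a region whose part is still to be chosen. Let $B$ be a strict ancestor of $C$, and let $B'$ be the child of $B$ containing $C$. The *anchors of $C$ at $B$* are the components of $G[B\setminus B']$ that are adjacent to $C$. The *anchors of $C$* are its anchors at all its strict ancestors.

For each set $\mathcal A$ of at most $h-1$ anchors of $C$, let
$$\mathcal F(C,\mathcal A)=\{\text{vertex sets of $\mathcal A$-rich models of $Q_{h-|\mathcal A|}$ contained in $C$}\}.$$
This is a family of connected sets. Call it *scarce* if it has no $d+1$ pairwise disjoint members.

Let $a(C)$ be the number of anchors of $C$. The union of all the scarce families $\mathcal F(C,\mathcal A)$ has at most $m=2^{a(C)}d$ pairwise disjoint members. Apply Lemma 5 to this union in $G[C]$, and let $Z_C$ be the resulting set. Then:

- **(Z1)** $Z_C$ meets every member of every scarce family $\mathcal F(C,\mathcal A)$;
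- **(Z2)** $G[C\setminus C']$ has at most two components for every child $C'$ of $C$;
- **(Z3)** $|Z_C|\leq 2^{a(C)+1}dt$.

Since the parts are non-empty, the process ends, and the parts partition $V(G)$.

**Few parts are adjacent to a region.** Let $P(C)$ be the set of strict ancestors $B$ of $C$ such that $Z_B$ is adjacent to $C$. If $B'$ is a child of $B$, then $Z_B$ lies in $B\setminus B'$ and contains every vertex of $B\setminus B'$ with a neighbor in $B'$. Hence $C$ has an anchor at $B$ if and only if $B\in P(C)$. By (Z2),
$$a(C)\leq2|P(C)|.\tag{1}$$

**Claim.** *Every region $C$ satisfies $|P(C)|\leq2h-2$. If $X$ is connected and $h\geq2$, then $|P(C)|\leq2h-3$.*

*Proof.* Suppose that $P(C)$ contains regions $C_1\supsetneq C_2\supsetneq\dots\supsetneq C_{2h-1}$, and put $C_{2h}=C$. For $1\leq i\leq h-1$, choose an anchor $A_i$ of $C$ at $C_{2i}$. Then $A_i\subseteq C_{2i}\setminus C_{2i+1}$, so the sets $A_i$ are pairwise disjoint. For $k>2i$, the region $C_k$ contains $C$ and lies in a child of $C_{2i}$, so $A_i$ is also an anchor of $C_k$.

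For $0\leq i\leq h-1$, let $\mathcal A_i=\{A_1,\dots,A_i\}$ and consider two statements:

- **(a$_i$)** $C_{2i+1}$ does not contain $d+1$ pairwise disjoint $\mathcal A_i$-rich models of $Q_{h-i}$.
- **(b$_i$)** $C_{2i+2}$ contains no $\mathcal A_i$-rich model of $Q_{h-i}$.

Statement (a$_0$) holds by Observation 3, since $G$ is $X$-minor-free.

Statement (a$_i$) implies (b$_i$). Indeed, it says that $\mathcal F(C_{2i+1},\mathcal A_i)$ is scarce. By (Z1), every member of this family meets the part of $C_{2i+1}$, whereas $C_{2i+2}$ avoids that part.

For $i\geq1$, statement (b$_{i-1}$) implies (a$_i$). Indeed, if (a$_i$) fails, then Lemma 7 gives an $\mathcal A_{i-1}$-rich model of $Q_{h-i+1}$ in $C_{2i+1}\cup A_i\subseteq C_{2i}$.

Hence (b$_{h-1}$) holds. But $C_{2h}=C$ is connected and adjacent to each of $A_1,\dots,A_{h-1}$, so it is itself the branch set of an $\mathcal A_{h-1}$-rich model of $Q_1=K_1$. This is a contradiction.

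If $X$ is connected and $h\geq2$, then (b$_0$) follows directly from Observation 3. The region $C_1$ is then not needed, and $2h-2$ members $C_2,\dots,C_{2h-1}$ of $P(C)$ already give the contradiction. ◊

**The graph $H$.** Let the vertices of $H$ be the regions, with $B$ and $C$ joined when $Z_B$ and $Z_C$ are adjacent. The parts form an $H$-partition of $G$. By the Claim, (1), and (Z3), its width is at most $2^{4h-3}dt\leq ct$. Observation 4 gives $G\lesssim H\boxtimes K_{ct}$.

It remains to bound $\operatorname{tw}(H)$. Turn the forest of regions into a tree by linking its roots in a path, and give each node $C$ the bag $\{C\}\cup P(C)$. We check that this is a tree-decomposition of $H$.

Two regions, neither an ancestor of the other, are not adjacent in $G$. So every edge of $H$ joins a region $C$ to a strict ancestor $B$. Then $B\in P(C)$, and the edge lies in the bag of $C$.

If $B\in P(C)$, then every region $C'$ strictly between $B$ and $C$ in the forest contains $C$, so $B\in P(C')$. Hence the nodes whose bags contain $B$ form a subtree with top node $B$.

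Therefore $\operatorname{tw}(H)\leq\max_C|P(C)|$, and the Claim completes the proof. ∎

## 6. Open Questions

The factor $16^h$ in Theorem 2 comes from considering all subsets of the anchors of a region.

**Question 1.** Does Theorem 2 hold with $c$ bounded by a polynomial in $|V(X)|$?

Lemma 6 shows that the upper bound cannot be improved as a function of treedepth. For an individual graph $X$, a factor of about $2$ still separates it from the general lower bound.

**Question 2.** Which structural property of $X$ determines $\operatorname{utw}(\mathcal G_X)$ exactly?
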